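\documentclass[12pt,oneside,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[parfill]{parskip}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\f}{\mathbf{f}}
\newcommand{\w}{\mathbf{w}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Var}{Var}

\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Conjecture}[Theorem]{Conjecture}

\begin{document}
\title[Duality and the Mass Gap in PLGT]{Duality and the Mass Gap in \\ Potts Lattice Gauge Theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that in Potts lattice gauge theory on $\Z^d$ the covariance of any two nontrivial Wilson loop variables is comparable, uniformly in their separation, to the covariance of the states of two plaquettes in the plaquette random cluster model. As applications we show that the correlation length is invariant under duality for every $q\geq 2$, that it controls gauge-invariant observables of arbitrary size, and that it is finite at every temperature once $q$ is large in terms of $d$. The last statement settles the mass gap conjecture of Duncan and Schweinhart for large $q$ in all dimensions.
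\end{abstract}
\maketitle

\section{Introduction}

Lattice gauge theories, which go back to Wegner~\cite{Weg} and Wilson~\cite{Wil}, are spin systems whose energy depends on the products of spins around the faces of a lattice. In $q$-state Potts lattice gauge theory (PLGT)~\cite{KPSS}, each edge carries a $q$-th root of unity, and a square receives the weight $e^\beta$ when the product around it is one. We work with the usual generalization in which the spins sit on the $i$-cells of $\Z^d$ and the squares are replaced by the $(i+1)$-cells, called plaquettes. The case $i=0$ is the Potts model and $i=1$ is gauge theory proper. Throughout,
\[q\geq 2,\qquad 0\leq i\leq d-2,\qquad 0<\beta<\infty,\qquad \#\in\{\f,\w\},\]
and $\nu=\nu^{\#}_{\beta,i}$ is the infinite volume measure with free ($\f$) or wired ($\w$) boundary conditions.

A \textbf{loop} $\gamma$ is the boundary of a finite chain of plaquettes with coefficients in $\Z_q$. Its area $A(\gamma)$ is the least number of plaquettes used by such a chain. The Wilson loop variable $W_\gamma$ is the oriented product of the spins along $\gamma$, and $W_\sigma=W_{\partial\sigma}$ for a plaquette $\sigma$. A \textbf{local observable} is a complex function of finitely many of the $W_\sigma$. These are exactly the local gauge-invariant functions. We write $T_xF$ for the translate of $F$ by $x$, and we set $\Cov(F,F')=\E[FF']-\E[F]\E[F']$ and $\Var F=\E|F-\E F|^2$.

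Let $\sigma_0=[0,1]^{i+1}\times\{0\}^{d-i-1}$. Duncan and Schweinhart~\cite{DS} define the \textbf{correlation length} $\xi=\xi^\#_{\beta,i}$ by
\[-\frac1\xi=\lim_{N\to\infty}\frac1N\log\Cov_\nu\big(W_{\sigma_0},W_{\sigma_0+Ne_d}^{-1}\big),\]
and a variant $\hat\xi$ by the same limit for $\Cov_\nu(W_{\sigma_0},W_{\sigma_0+Ne_1})$. They propose the following.

\begin{Conjecture}[Mass Gap, {\cite[Conjecture 2]{DS}}]\label{conj}
Let $i=1$, $q\geq2$ and $d\geq3$. Then $0<\xi<\infty$ at every $\beta$ other than the point at which the area law gives way to the perimeter law.
\end{Conjecture}

Set $\beta^*=\log\frac{e^\beta+q-1}{e^\beta-1}$. Theorems 7--9 of~\cite{DS} give three results on $\xi$. First, it is finite when $\beta$ is sufficiently small or large. Second, when $i=d-2$ it is finite if the dual Potts model at $\beta^*$ is subcritical, and also if that model is supercritical and $q=2$. This rests on~\cite{DRT,DGR}. Third, $\xi^\f_{\beta,i}=\hat\xi^\w_{\beta^*,d-i-2}$ when $q$ is prime. In particular, Conjecture~\ref{conj} was obtained there only for $d=3$, $q=2$.

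Their tool, and ours, is the plaquette random cluster model (PRCM) $\mu=\mu^\#_{\beta,i}$, a random set $P$ of open plaquettes that is coupled with $\nu$~\cite{HS,DStop,DSsharp,Shk}. Let $V_\gamma$ be the event that $\gamma$ bounds in $P$, and let $V_{\gamma,\gamma'}$ be the event that $\gamma-\gamma'$ bounds in $P$ but $\gamma$ does not. Theorem 6 of~\cite{DS} states that
\begin{equation}\label{eq:DS}
\Cov_\nu\big(W_\gamma,W_{\gamma'}^{-1}\big)=\mu(V_{\gamma,\gamma'})+\Cov_\mu(V_\gamma,V_{\gamma'}).
\end{equation}
The events on the right are not local, and they depend on the arithmetic of $q$. Our main result is that, up to constants, the right side can be replaced by one local quantity that does not depend on the loops. Put $\omega_\sigma=\one\{\sigma\in P\}$ and
\[g(\sigma,\tau)=\Cov_\mu(\omega_\sigma,\omega_\tau),\qquad G(x)=g(\sigma_0,\sigma_0+x).\]
We write $a(x)\asymp b(x)$ if $a/b$ is bounded above and below by positive constants on all of $\Z^d$.

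\begin{Theorem}\label{thm:main}
For all $q,d,i,\beta$ and $\#$ the following hold.
\begin{enumerate}
\item[(a)] For any local observables $F,F'$ there is a $C$ such that $|\Cov_\nu(F,T_xF')|\leq C\,G(x)$ for all $x\in\Z^d$.
\item[(b)] For any nonzero loops $\gamma,\gamma'$ we have $\Cov_\nu(W_\gamma,W^{-1}_{\gamma'+x})\asymp G(x)$.
\item[(c)] $G(x+y)\geq G(x)G(y)>0$ for all $x,y\in\Z^d$.
\end{enumerate}
\end{Theorem}

By (b) and (c), a correlation length exists in every lattice direction and is the same for all pairs of nonzero loops. The first application removes the primality hypothesis from the duality theorem of~\cite{DS}, and it compares the covariances themselves and not only their decay rates. It applies at a critical point as well.

\begin{Theorem}\label{thm:dual}
Let $q\geq2$. If $\gamma,\gamma'$ are nonzero loops of dimension $i$ and $\eta,\eta'$ are nonzero loops of dimension $d-i-2$, then
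\[\Cov_{\nu^\f_{\beta,i}}\big(W_\gamma,W^{-1}_{\gamma'+x}\big)\asymp\Cov_{\nu^\w_{\beta^*,d-i-2}}\big(W_\eta,W^{-1}_{\eta'+x}\big).\]
Moreover $\hat\xi=\xi$ always, and $\xi^\f_{\beta,i}=\xi^\w_{\beta^*,d-i-2}$. In particular, PLGT on $\Z^4$ satisfies $\xi^\f_{\beta,1}=\xi^\w_{\beta^*,1}$ for every $q$.
\end{Theorem}

The second application identifies $1/\xi$ with the spectral gap of the transfer matrix on gauge-invariant observables.

\begin{Theorem}\label{thm:gap}
Let $N\geq0$. If the local observables $F$ and $F'$ depend only on plaquettes in $\{x_d\leq0\}$ and $\{x_d\geq N\}$ respectively, then
\[|\Cov_\nu(F,F')|\leq e^{-N/\xi}\sqrt{\Var F\,\Var F'}.\]
If $\gamma_N$ are nonzero loops in $\{x_d=0\}$ with $A(\gamma_N)=o(N)$, then
\[\lim_{N\to\infty}\frac1N\log\Cov_\nu\big(W_{\gamma_N},W^{-1}_{\gamma_N+Ne_d}\big)=-\frac1\xi.\]
\end{Theorem}

For $i=d-2$, Proposition 23 of~\cite{DS} proves exponential decay for loops of side length $o(N^{1/(d-1)})$. Theorem~\ref{thm:gap} gives the exact rate for those loops, and it gives the upper bound for loops of any size and shape.

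The third application is to Conjecture~\ref{conj}.

\begin{Theorem}\label{thm:largeq}
For every $d\geq2$ there are $q_0(d)$ and $C_d$ such that, for all $q\geq q_0(d)$, all $0\leq i\leq d-2$ and both boundary conditions,
\[0<\xi^\#_{\beta,i}\leq\frac{C_d}{\log q}\qquad\text{for every }\beta\in(0,\infty).\]
In particular, Conjecture~\ref{conj} holds for $q\geq q_0(d)$. The supremum of $\xi$ over $\beta$ has order exactly $1/\log q$.
\end{Theorem}

No value of $\beta$ is excluded, so this also confirms the guess in~\cite{DS} that $\xi$ stays bounded near the transition when $q$ is large. We do not prove the conjecture for $q<q_0(d)$, and our $q_0(d)$ is doubly exponential in $d$. Section~\ref{sec:rest} describes what remains.

The idea that the FKG inequality lets a two-point function dominate all covariances is due to Simon~\cite{Sim}; see also Newman~\cite{New}. It does not apply directly here, because $W_\gamma$ is not a local function of $P$. We apply it instead on the lattice of subgroups that serve as boundary conditions. For the subcritical Ising model, Ott and Velenik~\cite{OV} showed that all covariances of even spin products have the same order, and they determined that order.

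For large $q$, Koteck\'y and Shlosman~\cite{KS} used chessboard estimates to show that the Potts and Potts gauge models have first-order transitions. Contour methods were later developed for the random cluster model~\cite{LMMRS}, and for the string tension of the gauge model in three and four dimensions~\cite{KLMR,LMR}. For $i=0$, Theorem~\ref{thm:largeq} is the familiar outcome of that theory. Our proof follows the strategy of~\cite{KS}, and passes from the torus to pure phases in the spirit of~\cite{BK}. The additional inputs are Theorem~\ref{thm:main} and a rank inequality, Lemma~\ref{lem:rank}, that holds for all $d$, $i$ and $q$.

Section~\ref{sec:back} recalls the two models. Section~\ref{sec:prelim} contains three preliminary lemmas, and Section~\ref{sec:comp} proves Theorem~\ref{thm:main}. Theorems~\ref{thm:dual}, \ref{thm:gap} and~\ref{thm:largeq} are proved in Section~\ref{sec:app}. An appendix verifies some standard properties of the infinite volume limits.

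\section{Background and Previous Work}\label{sec:back}

From now on $k=i+1$, $v=e^\beta-1$ and $\Lambda_n=[-n,n]^d$. Chains are finitely supported and have coefficients in $\Z_q$. If $S$ is a set of plaquettes, then $B(S)$ is the group generated by their boundaries. For a subcomplex $X$, we let $B(X)$ be this group for the plaquettes of $X$. The \emph{cofaces} of an $i$-cell are the $2(d-i)$ plaquettes containing it.

\subsection{Potts Lattice Gauge Theory}

A spin assignment $f$ defines a character $\gamma\mapsto W_\gamma(f)=\prod_e f(e)^{\gamma(e)}$ of the group of $i$-chains. Let $E$ be a finite set of plaquettes and let $K$ be a finite group of $i$-chains, which plays the role of a boundary condition. Define
\[\nu^K_E(f)\propto\one\{W_\gamma(f)=1\text{ for all }\gamma\in K\}\prod_{\sigma\in E}\big(1+v\,\one\{W_\sigma(f)=1\}\big).\]
Here $f$ is defined on any finite set of $i$-cells that carries $K$ and $B(E)$. If $E$ is the set of plaquettes of $\Lambda_n$, then $K=0$ gives the free measure $\nu^\f_n$ and $K=B(\partial\Lambda_n)$ gives the wired measure $\nu^\w_n$.

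\subsection{The Plaquette Random Cluster Model}

Expanding the product gives a measure on pairs $(f,P)$ with $P\subset E$,
\[\PP^K_E(f,P)\propto v^{|P|}\,\one\{W_\gamma(f)=1\text{ for all }\gamma\in K+B(P)\}.\]
Its second marginal is the PRCM
\[\mu^K_E(P)\propto\frac{v^{|P|}}{|K+B(P)|},\]
and $\mu^\f_n,\mu^\w_n$ are defined accordingly. This agrees with the cohomological definition in~\cite{DS}, with $p=1-e^{-\beta}$. In finite volume, $V_\gamma$ is the increasing event $\{\gamma\in K+B(P)\}$. Given $P$, the character $f$ is uniform among those that are trivial on $K+B(P)$. Hence $\E[W_\gamma\mid P]=\one_{V_\gamma}$, which yields~\eqref{eq:DS}.

The next lemma is known; see~\cite{Shk,DSprop}. It holds equally on a torus.

\begin{Lemma}\label{lem:basic}
The measures above have the following properties.
\begin{enumerate}
\item[(i)] Let $D\subset E$. Given $R=P\setminus D$, the joint law of $P\cap D$ and $(W_\sigma)_{\sigma\in D}$ is their law under $\PP^L_D$, where $L=(K+B(R))\cap B(D)$.
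\item[(ii)] Given the states of the other plaquettes, each state of a plaquette has probability at least $\delta=\min\{v/(v+q),1/(1+v)\}$.
\item[(iii)] $\mu^K_E$ satisfies the FKG lattice condition, and it is stochastically increasing in $\beta$ and in $K$.
\end{enumerate}
\end{Lemma}

\begin{proof}
A uniform character that is trivial on $K+B(R)$ restricts to a uniform character of $B(D)$ that is trivial on $L$. This gives (i). Opening a plaquette multiplies $|K+B(P)|$ by a number in $[1,q]$, which gives (ii). The lattice condition follows from $|H+H'|\,|H\cap H'|=|H|\,|H'|$ with $H=K+B(P)$ and $H'=K+B(P')$. If $K\subset K'$, then the density of $\mu^{K'}_E$ with respect to $\mu^K_E$ is proportional to
\begin{equation}\label{eq:rho}
\rho(P)=[K'+B(P):K+B(P)]^{-1},
\end{equation}
which is increasing in $P$. Raising $\beta$ also introduces an increasing density. The FKG inequality now gives (iii).
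\end{proof}

As $n\to\infty$, $\mu^\#_n$ converges to $\mu^\#$ and $\nu^\#_n$ converges to $\nu^\#$ on local observables. The limits are invariant under the symmetries of $\Z^d$~\cite{DSsharp,Shk,DSprop}. Each plaquette $\sigma$ meets exactly one $(d-k)$-cell $\sigma^\bullet$ of the dual lattice $\Z^d+(\frac12,\dots,\frac12)$.

\begin{Theorem}[\cite{DSprop}; see also {\cite[Theorem 14]{DS}}]\label{thm:prcmdual}
Let $q\geq2$. If $P$ has law $\mu^\f_{\beta,i}$, then $\{\sigma^\bullet:\sigma\notin P\}$ has law $\mu^\w_{\beta^*,d-i-2}$ on the dual lattice. The same holds with $\f$ and $\w$ exchanged.
\end{Theorem}

We also use the following analogues of classical facts about the random cluster model~\cite[Chapter 4]{Gri}, \cite{DSprop}. They are proved in the appendix. Let $\mu_\T$ be the PRCM with $K=0$ on the torus $\T=(\Z/2\ell\Z)^d$.

\begin{Lemma}\label{lem:inf}
\begin{enumerate}
\item[(i)] For almost every $\beta$ we have $\mu^\f_\beta=\mu^\w_\beta=\lim_{\ell\to\infty}\mu_\T$.
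\item[(ii)] $\mu^\f_\beta$ is left-continuous in $\beta$, and $\mu^\w_\beta$ is right-continuous.
\item[(iii)] $\mu^\f_\beta$ and $\mu^\w_\beta$ are ergodic under translations.
\end{enumerate}
\end{Lemma}

\section{Probabilistic and Topological Preliminaries}\label{sec:prelim}

We begin with some elementary consequences of the lattice condition. Part (ii) resembles Graham's inequality for the Ising model~\cite{Gra}, and part (iii) is the domination argument of~\cite{Sim,New}.

\begin{Lemma}\label{lem:cov}
Let $U,U'$ be increasing real functions of $P$. Under $\mu^K_E$:
\begin{enumerate}
\item[(i)] $\Cov(U,U')\geq\E[\Cov(U,U'\mid P\setminus D)]$ for every $D\subset E$, and the conditional covariance is nonnegative.
\item[(ii)] $\Cov(U,U')\geq\Cov(U,\omega_\pi)\Cov(\omega_\pi,U')$ for every $\pi\in E$.
\item[(iii)] If $U\pm H$ and $U'\pm H'$ are increasing, then $|\Cov(H,H')|\leq\Cov(U,U')$.
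\item[(iv)] If $0\leq U\leq1$, then $\Cov(U,|P|)\geq\Var U$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Let $R=P\setminus D$. Then
\[\Cov(U,U')=\E[\Cov(U,U'\mid R)]+\Cov(\E[U\mid R],\E[U'\mid R]).\]
By Lemma~\ref{lem:basic}, the conditional measures are positively associated and the conditional expectations are increasing in $R$. So both terms are nonnegative, which proves (i). When $D=E\setminus\{\pi\}$, the second term equals $\Cov(U,\omega_\pi)\Cov(\omega_\pi,U')/\Var\omega_\pi$, which proves (ii). For (iii), add the inequalities $\Cov(U+H,U'\pm H')\geq0$ and $\Cov(U-H,U'\mp H')\geq0$. For (iv), note that $|P|-U$ is increasing.
\end{proof}

Next we bound $g$ by a connection probability. A \emph{path} is a sequence of plaquettes in which consecutive ones share an $i$-cell.

\begin{Lemma}\label{lem:decouple}
Let $\Lambda$ be a box that contains the plaquette $\sigma$ but not the plaquette $\tau$. Let $\mathcal A$ be the event that an open path in $\Lambda$ joins $\sigma$ to a plaquette with an $i$-face in $\partial\Lambda$. Then $g(\sigma,\tau)\leq\mu(\mathcal A)$ for both boundary conditions.
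\end{Lemma}

\begin{proof}
All the events are local, so we may take $\mu=\mu^\#_n$ with $n$ large. Let $\mathcal C$ be the set of open plaquettes of $\Lambda$ that are joined to $\partial\Lambda$ in this way. Let $\mathcal D$ be the set of plaquettes of $\Lambda$ that have no $i$-face in $\partial\Lambda$ and share no $i$-cell with a member of $\mathcal C$.

The event $\{\mathcal D=D\}$ is determined by the plaquettes outside $D$. On this event, no open plaquette outside $D$ shares an $i$-cell with $D$. By Lemma~\ref{lem:basic}(i), the conditional law of $P\cap D$ given the outside is therefore $\mu^0_D$. This law is dominated by the restriction of $\mu$ to $D$, by Lemma~\ref{lem:basic}(i) and (iii). Summing over $D$ gives
\[\mu(\sigma\in\mathcal D,\ \omega_\sigma=\omega_\tau=1)\leq\mu(\omega_\sigma=1)\,\mu(\omega_\tau=1).\]
If $\sigma$ is open and not in $\mathcal D$, then $\mathcal A$ occurs.
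\end{proof}

The last lemma supplies the Peierls condition for large $q$. Given $P$, call an $i$-cell \emph{mixed} if it has both an open and a closed coface, and let $m(P)$ be the number of mixed $i$-cells.

\begin{Lemma}\label{lem:rank}
Every finite set $P$ of plaquettes of $\Z^d$ satisfies
\[\log_q|B(P)|\geq\frac kd\,|P|+\frac{m(P)}{4d(d-1)}.\]
\end{Lemma}

\begin{proof}
Let $(u_1,\dots,u_d)$ be a uniformly random ordering of the coordinate vectors, each with an independent uniform sign. Order the $i$-cells lexicographically by the coordinates of their centers in this basis. Say that $e$ \emph{leads} $\sigma$ if $e$ is the largest $i$-face of $\sigma$. The center of that face is the center of $\sigma$ plus $u_j/2$, where $j$ is the first index with $u_j$ parallel to $\sigma$.

Take plaquettes with distinct leading faces. A nontrivial $\Z_q$-combination of their boundaries has a nonzero coefficient on the largest leading face involved. So these boundaries generate a free $\Z_q$-module on as many generators, and
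\begin{equation}\label{eq:lead}
\log_q|B(P)|\geq\sum_e\Pr(e\text{ leads a plaquette of }P).
\end{equation}

Fix $e$. Index its cofaces $\sigma_u$ by the signed coordinate vectors $u$ perpendicular to $e$, so that the center of $e$ is the center of $\sigma_u$ plus $u/2$. If $u_1=u$, then $e$ leads $\sigma_u$. These disjoint events contribute $1/(2d)$ to the probability in~\eqref{eq:lead} for each open coface of $e$.

Now suppose that $e$ is mixed. Since $d-i\geq2$, the vectors $u$ form a connected graph under perpendicularity. So there are perpendicular $u,u'$ with $\sigma_u$ open and $\sigma_{u'}$ closed. On the event $\{u_1=u',\,u_2=u\}$ the cell $e$ leads $\sigma_u$. This event is disjoint from those already counted, and it has probability $1/(4d(d-1))$. Finally, sum over $e$ and use that each plaquette has $2k$ faces.
\end{proof}

\section{Comparison of Covariances}\label{sec:comp}

In this section we work with $\mu^\#_n$ and $\nu^\#_n$, where $n$ is so large that the cells under discussion are far from $\partial\Lambda_n$. We obtain constants that do not depend on $n$ and then let $n\to\infty$. All constants may depend on $\beta$, $q$ and $d$.

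Lemma~\ref{lem:cov}(ii) gives, in the limit,
\begin{equation}\label{eq:chain}
g(\sigma,\tau)\geq g(\sigma,\pi)\,g(\pi,\tau).
\end{equation}
We first show that moving a plaquette a bounded distance changes $g$ by a bounded factor.

\begin{Lemma}\label{lem:harnack}
There is a $c>0$ such that $g(\sigma',\tau')\geq c^{1+r}g(\sigma,\tau)>0$ whenever $\sigma'$ and $\tau'$ are within distance $r$ of $\sigma$ and $\tau$ respectively.
\end{Lemma}

\begin{proof}
Let $\sigma\neq\pi$ be faces of one $(k+1)$-cell $\Delta$. Consider the event that the other plaquettes of $\Delta$ are open and that all remaining plaquettes sharing an $i$-cell with $\Delta$ are closed. It has probability at least $\delta^{C_d}$. The only $k$-cycles in $\Delta$ are the multiples of $\partial\Delta$. So on this event the boundary condition induced on $\{\sigma,\pi\}$ is generated by $\partial\sigma\pm\partial\pi$, for one choice of sign. The configurations $\emptyset,\{\sigma\},\{\pi\},\{\sigma,\pi\}$ then have relative weights $q,v,v,v^2$. By Lemma~\ref{lem:cov}(i),
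\begin{equation}\label{eq:nbr}
g(\sigma,\pi)\geq\delta^{C_d}\frac{(q-1)v^2}{(q+2v+v^2)^2}>0.
\end{equation}
Since $k\leq d-1$, any two plaquettes at distance at most $r$ are joined by $O(1+r)$ steps of this kind. Apply~\eqref{eq:chain} at each step.
\end{proof}

\begin{Proposition}\label{prop:lower}
There is a $c>0$ with the following property. Let $\gamma,\gamma'$ be nonzero loops, and let $\sigma,\tau$ be plaquettes with a face in the support of $\gamma,\gamma'$ respectively. Then
\[\Cov_\nu\big(W_\gamma,W_{\gamma'}^{-1}\big)\geq c^{A(\gamma)+A(\gamma')}\,g(\sigma,\tau).\]
\end{Proposition}

\begin{proof}
Let $e$ be a face of $\sigma$ in the support of $\gamma$, and let $D$ be the set of cofaces of $e$. Fix a chain on $A(\gamma)$ plaquettes whose boundary is $\gamma$. With probability at least $\delta^{A(\gamma)}$, all of its plaquettes outside $D$ are open. For any such configuration outside $D$, the event $V_\gamma$ occurs if all of $D$ is open and fails if all of $D$ is closed. Its conditional variance is therefore at least $\delta^{2|D|}\geq\delta^{4d}$. Lemma~\ref{lem:cov}(i), together with (iv) for the conditional measure, gives
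\[\sum_{\pi\in D}\Cov(V_\gamma,\omega_\pi)\geq\delta^{A(\gamma)+4d}.\]
So some $\pi\in D$ has $\Cov(V_\gamma,\omega_\pi)\geq\delta^{A(\gamma)+4d}/(2d)$. Choose $\pi'$ for $\gamma'$ in the same way. By~\eqref{eq:DS} and two applications of Lemma~\ref{lem:cov}(ii),
\[\Cov\big(W_\gamma,W_{\gamma'}^{-1}\big)\geq\Cov(V_\gamma,V_{\gamma'})\geq\Cov(V_\gamma,\omega_\pi)\Cov(\omega_\pi,\omega_{\pi'})\Cov(\omega_{\pi'},V_{\gamma'}).\]
Let $n\to\infty$ along a subsequence on which $\pi$ and $\pi'$ are constant. Then use Lemma~\ref{lem:harnack} to replace them by $\sigma$ and $\tau$.
\end{proof}

For the upper bound we condition on the configuration away from two sets of plaquettes. The outside can correlate the two sets in two ways. It can link them through a homological relation, as on $V_{\gamma,\gamma'}$. It can also impose on them separate boundary conditions that are correlated. We show that $g$ detects both effects.

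\begin{Proposition}\label{prop:upper}
Let $S,S'$ be finite sets of plaquettes with no $i$-cell in common. Let $F$ be a function of $(W_\sigma)_{\sigma\in S}$ and let $F'$ be a function of $(W_\tau)_{\tau\in S'}$. Then
\[|\Cov_\nu(F,F')|\leq C\sum_{\sigma\in S,\,\tau\in S'}g(\sigma,\tau),\]
where the same $C$ works for every translate of $(S',F')$ that has no $i$-cell in common with $S$.
\end{Proposition}

\begin{proof}
We may assume that $F$ and $F'$ are real. Put $Q=P\cap S$, $Q'=P\cap S'$ and $\Gamma=\Cov(|Q|,|Q'|)$. We must show that $|\Cov(F,F')|\leq C\Gamma$.

Let $L$ be the boundary condition induced on $S\cup S'$ by $R=P\setminus(S\cup S')$, as in Lemma~\ref{lem:basic}(i). It is a subgroup of $B(S)\oplus B(S')$, and it increases with $P$. Set $L_1=L\cap B(S)$ and $L_2=L\cap B(S')$. Say that $L$ \emph{splits} if $L=L_1\oplus L_2$, and let $\eta$ be the probability that it does not. The group $B(S)\oplus B(S')$, with its given generators, does not depend on the relative position of $S$ and $S'$, and it has finitely many subgroups. This is why the constants below are uniform.

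\emph{Step 1: $\eta\leq C\Gamma$.} Suppose that $\Cov(|Q|,|Q'|)=0$ under $\mu^L_{S\cup S'}$. If $h$ takes values in $[0,1]$, then $|Q|\pm h(Q)$ is increasing, and likewise for $Q'$. So $Q$ and $Q'$ are independent, by Lemma~\ref{lem:cov}(iii). Comparing the weights of the configurations $\emptyset,S,S',S\cup S'$ gives
\[|L+B(S)|\,|L+B(S')|=|L|\,|B(S)|\,|B(S')|.\]
We have $|L+B(S)|=|L|\,|B(S)|/|L_1|$, and likewise for $S'$. Hence $|L|=|L_1|\,|L_2|$, and $L$ splits.

Thus $\Cov(|Q|,|Q'|\mid R)$ is at least a positive constant whenever $L$ does not split. The claim follows from Lemma~\ref{lem:cov}(i).

\emph{Step 2: reduction to functions of $L_1$ and $L_2$.} Let $H$ be a real function of $Q$ and $(W_\sigma)_{\sigma\in S}$. For a subgroup $J$ of $B(S)$, let $\tilde H(J)$ be the mean of $H$ under $\PP^J_S$. Define $\tilde H'$ in the same way for a function $H'$ attached to $S'$. When $L$ splits, $\PP^L_{S\cup S'}$ is the product of $\PP^{L_1}_S$ and $\PP^{L_2}_{S'}$. The conditional means of $H$, $H'$ and $HH'$ given $R$ are then $\tilde H(L_1)$, $\tilde H'(L_2)$ and their product. Therefore
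\begin{equation}\label{eq:reduce}
\big|\Cov(H,H')-\Cov\big(\tilde H(L_1),\tilde H'(L_2)\big)\big|\leq6\|H\|_\infty\|H'\|_\infty\,\eta.
\end{equation}

\emph{Step 3: strict monotonicity.} Let $u(J)$ be the mean of $|Q|$ under $\mu^J_S$. If $J\subsetneq J'\subset B(S)$, then the function $\rho$ of~\eqref{eq:rho} for this pair satisfies $0<\rho(\emptyset)<1=\rho(S)$. By Lemma~\ref{lem:cov}(iv), with all expectations under $\mu^J_S$,
\[u(J')-u(J)=\frac{\Cov(\rho,|Q|)}{\E\rho}\geq\frac{\Var\rho}{\E\rho}>0.\]
So $u$ is strictly increasing on the finite lattice of subgroups of $B(S)$. Consequently there is an $a>0$ for which $au\pm\tilde F$ are both increasing. Define $u'$ and $a'$ in the same way for $S'$ and $F'$. Since $L_1$ and $L_2$ increase with $P$, Lemma~\ref{lem:cov}(iii) gives
\[\big|\Cov\big(\tilde F(L_1),\tilde F'(L_2)\big)\big|\leq aa'\Cov\big(u(L_1),u'(L_2)\big).\]
Apply~\eqref{eq:reduce} to $(F,F')$ on the left and to $(|Q|,|Q'|)$ on the right. This gives $|\Cov(F,F')|\leq C(\Gamma+\eta)$, and Step 1 completes the proof.
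\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Part (c) follows from~\eqref{eq:chain}, translation invariance and Lemma~\ref{lem:harnack}. That lemma also shows that $g(\sigma,\tau+x)\asymp G(x)$ for fixed $\sigma$ and $\tau$. Proposition~\ref{prop:upper} therefore proves (a) for all but finitely many $x$. The remaining $x$ are absorbed into the constant, because $G>0$. Part (b) follows from (a) and Proposition~\ref{prop:lower}.
\end{proof}

\section{Applications}\label{sec:app}

By Theorem~\ref{thm:main}(c) and Fekete's lemma, $-\frac1N\log G(Ne_d)$ converges to its infimum, which is finite and nonnegative. Lattice symmetry and Lemma~\ref{lem:harnack} show that $G(Ne_1)/G(Ne_d)$ is bounded away from $0$ and $\infty$. Apply Theorem~\ref{thm:main}(b) with $\gamma=\partial\sigma_0$ and $\gamma'=\pm\partial\sigma_0$. It shows that the limits defining $\xi$ and $\hat\xi$ exist, and that
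\begin{equation}\label{eq:xi}
\frac1\xi=\frac1{\hat\xi}=\lim_{N\to\infty}-\frac{\log G(Ne_d)}N=\inf_{N\geq1}-\frac{\log G(Ne_d)}N<\infty.
\end{equation}
In particular $\xi>0$ and $G(Ne_d)\leq e^{-N/\xi}$.

\subsection{Duality and the Spectral Gap}

\begin{proof}[Proof of Theorem~\ref{thm:dual}]
A covariance is unchanged when both indicators are complemented. As observed in~\cite[Proposition 24]{DS}, Theorem~\ref{thm:prcmdual} therefore shows that $g(\sigma,\tau)$ for $\mu^\f_{\beta,i}$ equals $g(\sigma^\bullet,\tau^\bullet)$ for $\mu^\w_{\beta^*,d-i-2}$. By Lemma~\ref{lem:harnack}, the functions $G$ of the two models are comparable. Now apply Theorem~\ref{thm:main}(b) to each model, and use~\eqref{eq:xi}.
\end{proof}

The next proof combines Theorem~\ref{thm:main} with the standard reflection positivity argument; compare~\cite{OS,BC}.

\begin{proof}[Proof of Theorem~\ref{thm:gap}]
Let $\theta$ be the reflection in $\{x_d=0\}$. Set $\Theta H(f)=\overline{H(f\circ\theta)}$ and $T=T_{e_d}$. For local observables $H,H'$ that depend only on plaquettes in $\{x_d\geq0\}$, define $\langle H,H'\rangle=\Cov_\nu(\Theta H,H')$.

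Every plaquette lies in one of the two closed half-spaces. Under $\nu^\#_n$, given the spins in the hyperplane, the restrictions of $f$ and $f\circ\theta$ to the upper half are thus independent and identically distributed. It follows that $\langle\cdot,\cdot\rangle$ is positive semidefinite. We also have $\langle H,H\rangle\leq\Var H$, and $\langle TH,H'\rangle=\langle H,TH'\rangle$ by translation invariance.

Put $b_N=\langle T^NH,T^NH\rangle=\langle H,T^{2N}H\rangle$. The Cauchy--Schwarz inequality gives $b_N\leq(b_0b_{2N})^{1/2}$. By iteration,
\[b_N\leq b_0^{\,1-2^{-j}}\,\big(b_{2^jN}\big)^{2^{-j}}\qquad(j\geq1).\]
Theorem~\ref{thm:main}(a) and~\eqref{eq:xi} give $b_M\leq C_He^{-2M/\xi}$ for all $M$. Letting $j\to\infty$ removes the constant and leaves $b_N\leq e^{-2N/\xi}\Var H$. Now take $H=T^{-N}F'$. Then
\[|\Cov_\nu(F,F')|=|\langle\Theta F,T^NH\rangle|\leq(\Var F)^{1/2}\,b_N^{1/2},\]
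which is the first claim.

In the second claim, the upper bound follows from the first, since a loop in a hyperplane bounds in that hyperplane. Proposition~\ref{prop:lower} and Lemma~\ref{lem:harnack} give the lower bound $c^{A(\gamma_N)}G(Ne_d)=e^{-N/\xi+o(N)}$.
\end{proof}

\subsection{The Mass Gap for Large $q$}

Call a closed unit $d$-cube \emph{mixed} if it contains both open and closed plaquettes. The key estimate is uniform in the temperature.

\begin{Proposition}\label{prop:chess}
Let $\kappa=2^{-d}/(4d(d-1))$ and $\varepsilon=2^{3^d}q^{-\kappa}$. For all $\beta$ and $\#$, and every finite set $X$ of unit cubes,
\[\mu^\#_\beta(\text{every cube in $X$ is mixed})\leq\varepsilon^{|X|}.\]
\end{Proposition}

\begin{proof}
We first work on the torus $\T$, which has $M=(2\ell)^d$ unit cubes. Consider the reflection in a pair of planes $\{x_j=h\}$ and $\{x_j=h+\ell\}$ with $h\in\Z$. In the coupled measure, given the spins and the plaquette states in these planes, the two halves are independent and have mirror image laws. So $\mu_\T$ is reflection positive, and the chessboard estimate applies (\cite{FILS}; see also~\cite[Section 5]{Bis}). It states the following. Prescribe a pattern of open and closed plaquettes in each cube $t\in X$. Let $P_t$ be the configuration on $\T$ obtained by repeatedly reflecting the pattern of $t$ in the facets of the unit cubes. Then the probability of seeing all the prescribed patterns is at most $\prod_{t\in X}\mu_\T(P_t)^{1/M}$.

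We bound the normalizing constant $Z=\sum_Pv^{|P|}/|B(P)|$ from below. Let $E$ be the set of all plaquettes of $\T$. The group $B(E)$ is generated by the boundaries of the plaquettes parallel to $e_1$ and of those in $\{x_1=0\}$, because any other plaquette can be pushed along $e_1$ into that plane. Hence $\log_q|B(E)|\leq\frac kd|E|+o(M)$ as $\ell\to\infty$. Also, $Z$ is at least the weight $1$ of the empty configuration and at least the weight of the full one. Taking a weighted geometric mean gives, for every $P$,
\[Z\geq\Big(\frac{v^{|E|}}{|B(E)|}\Big)^{|P|/|E|}\geq v^{|P|}\,q^{-\frac kd|P|-o(M)}.\]

Suppose that the pattern of $t$ is mixed. Any two plaquettes of a unit cube are joined by a path in that cube, so $P_t$ has a mixed $i$-cell. Since $P_t$ is $2\Z^d$-periodic, it has at least $2^{-d}M$ of them. Apply Lemma~\ref{lem:rank} to the part of $P_t$ in the box $[0,2\ell-1]^d$, which embeds in $\T$. This gives
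\[\log_q|B(P_t)|\geq\tfrac kd|P_t|+\kappa M-o(M).\]
Therefore $\mu_\T(P_t)\leq q^{-\kappa M+o(M)}$, and $v$ has cancelled. A cube has at most $2^{3^d}$ patterns, so
\[\limsup_{\ell\to\infty}\mu_\T(\text{every cube in $X$ is mixed})\leq\varepsilon^{|X|}.\]
By Lemma~\ref{lem:inf}(i), the proposition holds for almost every $\beta$. The event is local and $\varepsilon$ does not depend on $\beta$, so Lemma~\ref{lem:inf}(ii) extends it to all $\beta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:largeq}]
Fix $\beta$ and $\#$. Two vertices are \emph{adjacent} if their $\ell^\infty$-distance is one, and connectedness of sets of vertices refers to this relation. Call a vertex $x$ \emph{full} if all plaquettes in $x+[-1,1]^d$ are open, \emph{empty} if all of them are closed, and \emph{bad} otherwise. Adjacent vertices lie in a common unit cube, so a full vertex is never adjacent to an empty one.

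Unit cubes with a common facet have a common plaquette, since $k\leq d-1$. So a bad vertex belongs to a mixed cube. Any finite set $Y$ of vertices contains at least $2^{-d}|Y|$ vertices that are congruent modulo $2$, and no two of these belong to the same unit cube. If $2^d\varepsilon\leq1$, then Proposition~\ref{prop:chess} gives
\[\mu(\text{every vertex of $Y$ is bad})\leq(2^d\varepsilon)^{2^{-d}|Y|}.\]
Set $\lambda=e\,3^d(2^d\varepsilon)^{2^{-d}}$. Choose $q_0(d)$ so that $\lambda\leq q^{-c_d}\leq\frac12$ for all $q\geq q_0(d)$, where $c_d=2^{-d-1}\kappa$.

A \emph{contour} is a connected component of the set of bad vertices. At most $(e3^d)^s$ connected sets of size $s$ contain a given vertex, so all contours are almost surely finite. The \emph{hull} of a contour is its union with the finite components of its complement. A contour of size $s$ has a hull of diameter less than $s$. If that hull contains the origin, then the contour contains $je_1$ for some $0\leq j<s$. Thus
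\begin{equation}\label{eq:peierls}
\mu(\text{the origin lies in the hull of a contour of size at least }r)\leq\sum_{s\geq r}s\lambda^s.
\end{equation}
By the same count and the Borel--Cantelli lemma, every vertex lies in finitely many hulls. Two hulls are either nested or at distance at least two. So each hull is contained in a maximal one.

Let $I$ be the set of vertices that lie in no hull. We use the following fact~\cite{Tim}: if a finite set of vertices and its complement are both connected, then so is its outer boundary, the set of outside vertices adjacent to it. The outer boundary of a maximal hull lies in $I$. Any path of vertices can therefore be rerouted around the maximal hulls, and $I$ is nonempty and connected. It contains no bad vertex, so it is entirely full or entirely empty. By Lemma~\ref{lem:inf}(iii), the same alternative holds almost surely. Moreover, a connected set that avoids $I$ lies in a single hull.

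Suppose that $I$ is empty in this sense, that is, all of its vertices are empty. Apply Lemma~\ref{lem:decouple} to $\sigma_0$, $\sigma_0+Ne_d$ and $\Lambda_{N-1}$. The vertices of an open path form a connected set, and none of them is empty. So the event $\mathcal A$ places the origin in a hull of diameter at least $N-1$.

Suppose instead that all vertices of $I$ are full. By Theorem~\ref{thm:prcmdual}, $G(Ne_d)$ is the covariance of the states of $\sigma_0^\bullet$ and $\sigma_0^\bullet+Ne_d$ in the dual PRCM. Apply Lemma~\ref{lem:decouple} to that measure, with a box of radius $N-2$ centered at a vertex of $\sigma_0^\bullet$. An open dual path corresponds to a sequence of closed plaquettes in which consecutive ones are faces of a common $(k+1)$-cell. Their vertices form a connected set, and none of them is full. So the event $\mathcal A$ places the origin in a hull of diameter at least $N-4$.

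In both cases~\eqref{eq:peierls} gives $G(Ne_d)\leq\sum_{s\geq N-4}s\lambda^s$ for large $N$. By~\eqref{eq:xi},
\[c_d\log q\leq-\log\lambda\leq1/\xi<\infty.\]

It remains to see that the order is optimal. Take $v=1$, so that $\delta=1/(q+1)$. Then~\eqref{eq:nbr} gives $G(e_d)\geq q^{-C}$ with $C=C(d)$, and~\eqref{eq:xi} gives $\xi\geq1/(C\log q)$.
\end{proof}

\subsection{The Remaining Cases}\label{sec:rest}

For $q<q_0(d)$, Conjecture~\ref{conj} remains open except when $d=3$ and $q=2$. When $d=4$, Theorem~\ref{thm:dual} shows that it is enough to treat one side of the self-dual point $\log(1+\sqrt q)$, for both boundary conditions. When $d=3$, the missing statement is equivalent to exponential decay of edge covariances in the supercritical random cluster model on $\Z^3$. The corresponding mixing problem for $q\geq3$ is discussed as open in~\cite{DG,HK}. For general $q$ we can prove only the following weaker form of decay.

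\begin{Corollary}
Fix $q,d,i$ and $\#$. For almost every $\beta$, any two local observables $F,F'$ satisfy $\sum_{x}|\Cov_\nu(F,T_xF')|<\infty$.
\end{Corollary}

\begin{proof}
Parametrize the PRCM by $h=\log v$. Let $S$ be a finite set of plaquettes and let $t\geq0$. In finite volume, the measure $\mu_h$ tilted by $e^{t|P\cap S|}$ is dominated by $\mu_{h+t}$, by the FKG inequality. In the limit,
\[\frac{\E_h[\omega_{\sigma_0}e^{t|P\cap S|}]}{\E_h[e^{t|P\cap S|}]}\leq\E_{h+t}[\omega_{\sigma_0}],\]
with equality at $t=0$. So $\sum_{\tau\in S}g(\sigma_0,\tau)\leq\frac{d}{dh}\E_h[\omega_{\sigma_0}]$ wherever this monotone function is differentiable, which is almost everywhere. Let $S$ increase and apply Theorem~\ref{thm:main}(a).
\end{proof}

\appendix
\section{Infinite Volume Limits}

\begin{proof}[Proof of Lemma~\ref{lem:inf}]
Place $\Lambda_r$ inside a larger box or torus. The boundary condition induced on its plaquettes consists of loops supported on the sphere $\partial\Lambda_r$. Since $i\leq d-2$, these loops bound in $\partial\Lambda_r$. By Lemma~\ref{lem:basic}, the conditional law in $\Lambda_r$ given the outside lies stochastically between $\mu^\f_r$ and $\mu^\w_r$. In particular, for an increasing local event $\mathcal A$, the probability $\mu^\f_n(\mathcal A)$ increases with $n$ and $\mu^\w_n(\mathcal A)$ decreases. Both are continuous and nondecreasing in $\beta$, which gives (ii).

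Let $Z^\#_n=\sum_Pv^{|P|}/|K+B(P)|$. Then $|\log Z^\w_n-\log Z^\f_n|\leq\log|B(\partial\Lambda_n)|=O(n^{d-1})$, uniformly in $\beta$. The derivative of $\log Z^\w_n-\log Z^\f_n$ with respect to $\log v$ is the difference of the two means of $|P|$. By the monotonicity above, it is at least
\[n^d\big(\mu^\w(\sigma_0\in P)-\mu^\f(\sigma_0\in P)\big).\]
Integrating and letting $n\to\infty$ shows that the two densities agree for almost every $\beta$. Stochastically ordered measures with equal marginals coincide. Every limit point of $\mu_\T$ lies between them, so (i) follows.

Let $\mathcal A,\mathcal A'$ be increasing local events, with $\mathcal A$ determined in $\Lambda_r$. For all distant $x$,
\[\mu^\w(\mathcal A)\,\mu^\w(\mathcal A')\leq\mu^\w\big(\mathcal A\cap(\mathcal A'+x)\big)\leq\mu^\w_r(\mathcal A)\,\mu^\w(\mathcal A').\]
Letting $x\to\infty$ and then $r\to\infty$ shows that $\mu^\w$ is mixing. The same argument with decreasing events applies to $\mu^\f$. This proves (iii).
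\end{proof}

\end{document}
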